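\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\om}{\Omega}
\newcommand{\oc}{\Omega^c}
\newcommand{\po}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\CPL}{C_{\mathrm{PL}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

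\begin{document}

\title{A Short Proof of the Low-Temperature Expansions of Poincar\'e and log-Sobolev Constants for \L{}ojasiewicz Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short variational proof of Ben Nejma's low-temperature expansion of the Poincar\'e constant for potentials that are minimal on a convex domain. It rests on a one-dimensional Hardy inequality and the lower semicontinuity of the Dirichlet integral. It uses no eigenfunction of the Langevin generator and no second derivative, and it allows potentials that are neither convex nor differentiable. The same method gives the companion expansion of the log-Sobolev constant on the line.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\R^n$. Its Poincar\'e constant $\CP(\mu)$ and its log-Sobolev constant $\CLS(\mu)$ are the smallest constants, possibly infinite, such that
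\[
\Var_\mu(h):=\int h^2\dd\mu-\Big(\int h\dd\mu\Big)^2\le \CP(\mu)\int|\nabla h|^2\dd\mu
\]
and
\[
\Ent_\mu(h^2):=\int h^2\log h^2\dd\mu-\Big(\int h^2\dd\mu\Big)\log\Big(\int h^2\dd\mu\Big)\le 2\CLS(\mu)\int|\nabla h|^2\dd\mu
\]
for every $h\in C_c^\infty(\R^n)$. One always has $\CP(\mu)\le\CLS(\mu)$. Both constants measure the relaxation time of the Langevin diffusion with invariant measure $\mu$; see \cite{BGL}.

For a potential $V$ with $\min V=0$, consider the Gibbs measures $\mu_t=Z_t^{-1}e^{-V/t}\dd x$ as the temperature $t$ tends to $0$. When $V$ has several wells, the two constants grow exponentially in $1/t$ \cite{MS}. Chewi and Stromme \cite{CS} studied the opposite situation, in which $V$ is $C^2$, has a single minimizer and satisfies the Polyak--\L{}ojasiewicz inequality
\begin{equation}\label{PL}
V\le \CPL|\nabla V|^2 .
\end{equation}
Under a growth condition on $\Delta V$, they proved that $\CLS(\mu_t)/t$ tends to twice the best constant in \eqref{PL}. They asked whether, for a larger set of minimizers, the same holds for $(\CLS(\mu_t)-\CLS(\mu_0))/t$, where $\mu_0=\lim\mu_t$.

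Ben Nejma \cite{BN} showed that it does not. The main theorem of \cite{BN} concerns convex potentials that vanish on a domain $\om$ and grow like $\mathrm{dist}(\cdot,\om)^\alpha$ near it, and it identifies the limit of $(\CP(\mu_t)-\CP(\mu_0))/t^{1/\alpha}$. A second theorem treats the log-Sobolev constant in dimension $1$.

\paragraph*{Main results.}
We give simpler proofs of both theorems, under weaker hypotheses. Let $\om\subset\R^n$ be a bounded smooth convex domain with outer unit normal $\nu$, let $\mu_0$ be the uniform probability measure on $\om$, and put $\oc=\R^n\setminus\bar\om$. For a function $\varphi$ on $\R^n$ we write
\[
\varphi(r,\theta)=\varphi(\theta+r\nu(\theta)),\qquad r\ge0,\ \theta\in\po .
\]

\begin{assumption}\label{ass}
The potential $V\colon\R^n\to[0,\infty)$ is continuous, its zero set is $\bar\om$, and the following hold for some $\alpha>0$.
\begin{itemize}
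\item[(i)] As $r\to0^+$, the ratio $r^\alpha/V(r,\theta)$ converges uniformly on $\po$ to a bounded function $a(\theta)$ that is not identically zero.
\item[(ii)] There are $c,r_0>0$ such that $V(r+u,\theta)\ge V(r,\theta)+cu^\alpha$ for all $\theta\in\po$, $r\ge0$ and $0\le u\le r_0$.
\end{itemize}
\end{assumption}

\begin{remark}
Every potential allowed in the main theorem of \cite{BN} satisfies Assumption~\ref{ass}. Condition (i) is the hypothesis $V(r,\theta)=r^\alpha/(a(\theta)+o(1))$ of that paper, where the $o(1)$ is also uniform in $\theta$. If $V$ is convex, (ii) follows from (i), since for small $u$
\[
V(r+u,\theta)-V(r,\theta)\ge V(u,\theta)\ge \frac{u^\alpha}{1+\sup a}.
\]
The further hypotheses of \cite{BN}, that $V$ is $C^1$ and that $V\le C\,\mathrm{dist}(\cdot,\om)^\beta$ near $\om$ for some $\beta>\alpha/2$, will not be needed.
\end{remark}

Set $C_0=\CP(\mu_0)$. Let $\cE$ be the set of eigenfunctions $f$ for the first nonzero Neumann eigenvalue of $\om$, normalized by $\int_\om|\nabla f|^2=1$. With $\mathrm{d}\theta$ the surface measure on $\po$ (the counting measure if $n=1$), define
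\[
\mathrm{d}\sigma=\Gamma(1+1/\alpha)\,a(\theta)^{1/\alpha}\dd\theta,
\qquad
\Lambda=\max_{f\in\cE}\int_{\po}\big(f^2-C_0|\nabla f|^2\big)\dd\sigma .
\]

\begin{theorem}\label{main}
Under Assumption~\ref{ass}, as $t\to0^+$,
\[
\frac{\CP(\mu_t)-\CP(\mu_0)}{t^{1/\alpha}}\longrightarrow\Lambda\in\R
\qquad\text{and}\qquad
\frac{Z_t-|\om|}{t^{1/\alpha}}\longrightarrow\sigma(\po)>0 .
\]
\end{theorem}

The number $\Lambda$ is the constant $\Lambda_{\om,V}$ of \cite{BN}, and the quotient of the two limits gives the precise form of the theorem stated there.

\begin{remark}
The difficulty is the upper bound on $\CP(\mu_t)$, where one must account for the energy that a test function spends outside $\om$. In \cite{BN} this energy is replaced by a boundary integral of the squared gradient, which requires an $H^2$ bound. For that reason the proof works with eigenfunctions of $\Delta-t^{-1}\nabla V\cdot\nabla$ and applies Bochner's formula, after regularizing $V$. It also uses the variance bound for Poincar\'e constants of log-concave measures, and a preliminary round of a priori estimates.

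Only a \emph{lower} bound on the exterior energy is needed. Once the normal variable is stretched by $t^{-1/\alpha}$, that bound is ordinary lower semicontinuity, and it holds for arbitrary test functions (Lemma~\ref{layer}(b)). All the ingredients just listed can then be dropped, and multiple eigenvalues need no special treatment.
\end{remark}

The second result is the log-Sobolev expansion of \cite{BN}, without the assumption made there that $V''/(1+V'^2)$ is bounded above.

\begin{theorem}\label{lsi}
Let $V\in C^1(\R)$ be nonnegative, satisfy \eqref{PL}, and have as zero set a segment $[x_-,x_+]$ of length $\ell>0$. Suppose that $V$ is $C^2$ on $(-\infty,x_-]$ and on $[x_+,\infty)$, with one-sided second derivatives $q_\pm$ at $x_\pm$. Then, as $t\to0^+$,
\[
\frac{\CLS(\mu_t)-\CLS(\mu_0)}{\sqrt t}\longrightarrow \sqrt2\,\pi^{-3/2}\,\ell\,\big(q_-^{-1/2}+q_+^{-1/2}\big).
\]
\end{theorem}

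\begin{remark}
From \cite{BN} we keep the normal coordinates, the test function for the lower bound, and the compactness argument for near-optimizers, which appears there in dimension $1$. For Theorem~\ref{lsi} we also keep the idea that, since a segment has no extremal function, near-optimizers must be close to constants. This alternative goes back to Rothaus \cite{Rot}.

Stretching a thin region is a standard device \cite{HR}. Our argument is in the spirit of the variational treatment of domains surrounded by a thin layer \cite{AB,AC} and of first-order developments by $\Gamma$-convergence \cite{AnB}. The constant $\Lambda$ has the form of Hadamard's formula for Neumann eigenvalues \cite{KT,Thim}, with the density of $\sigma$ as the normal displacement of the boundary. No result of these works is used below.
\end{remark}

\section{Preliminaries on functional inequalities}

We collect three classical tools. The third is needed only for Theorem~\ref{lsi}.

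\paragraph{The Neumann problem.}
Since $\om$ is bounded and smooth, the embedding $H^1(\om)\to L^2(\om)$ and the trace $H^1(\om)\to L^2(\po)$ are compact. Neumann eigenspaces are finite-dimensional, and their elements are smooth on $\bar\om$ with zero normal derivative on $\po$ (see, e.g., \cite{Necas}). In particular $\cE$ is compact, so $\Lambda$ is well defined and finite. The first nonzero eigenvalue is $1/C_0$, that is,
\begin{equation}\label{poincare}
\int_\om g^2\le C_0\int_\om|\nabla g|^2\qquad\text{for } g\in H^1(\om)\text{ with }\int_\om g=0,
\end{equation}
with equality exactly on the corresponding eigenspace. We use the equality case in the following form.

\begin{fact}\label{eq}
If $f\in H^1(\om)$ satisfies $\int_\om f=0$, $\int_\om|\nabla f|^2\le1$ and $\int_\om f^2\ge C_0$, then $f\in\cE$.
\end{fact}

\paragraph{Hardy's inequality.}
The next lemma is an elementary case of the weighted Hardy inequality \cite{Muck}. Theorem~\ref{main} uses it only with $\rho=1$.

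\begin{lemma}\label{hardy}
Let $w,\rho$ be positive continuous functions on $[0,\infty)$ such that $\int_s^\infty\rho w\le K\sqrt{\rho(s)}\,w(s)$ for all $s\ge0$. If $k\in C^1([0,\infty))$ is constant near infinity, then
\[
\int_0^\infty(k-k(0))^2\rho w\le4K^2\int_0^\infty k'^2w .
\]
\end{lemma}

\begin{proof}
We may take $k(0)=0$. Integration by parts and the Cauchy--Schwarz inequality give
\[
\int_0^\infty k^2\rho w=2\int_0^\infty k(s)k'(s)\Big(\int_s^\infty\rho w\Big)\dd s
\le2K\Big(\int_0^\infty k^2\rho w\Big)^{1/2}\Big(\int_0^\infty k'^2w\Big)^{1/2},
\]
and the left-hand side is finite.
\end{proof}

\paragraph{The log-Sobolev inequality on a segment.}
The sharp inequality and the absence of extremal functions are known \cite{Wei,EY}. For completeness we recall the heat flow proof, in the manner of \'Emery and Yukich.

\begin{proposition}\label{segment}
Let $\om$ be an interval of length $\ell$, so that $C_0=\ell^2/\pi^2$. Every nonconstant $h\in H^1(\om)$ satisfies
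\[
\Ent_{\mu_0}(h^2)<2C_0\int h'^2\dd\mu_0 .
\]
In particular $\CLS(\mu_0)=C_0$.
\end{proposition}

\begin{proof}
By scaling, take $\om=(0,\pi)$. Extend $h$ to an even $2\pi$-periodic function, and let $u_s=(P_sh^2)^{1/2}$, where $P_s$ is the heat semigroup. For $s>0$ the function $u_s$ is smooth and positive, $u_s'$ vanishes at $0$ and $\pi$, and $\partial_su_s=u_s''+u_s'^2/u_s$. Integrating by parts, the deficit $\delta(s)=2\int u_s'^2\dd\mu_0-\Ent_{\mu_0}(u_s^2)$ satisfies
\[
-\delta'(s)=4\int\big(u_s''^2-u_s'^2\big)\dd\mu_0+\frac43\int\frac{u_s'^4}{u_s^2}\dd\mu_0 .
\]
The first integral is nonnegative by Wirtinger's inequality for $u_s'$. The second is positive for small $s$, because $h^2$ is not constant. Since $\delta(\infty)=0$, we get $\delta(0^+)>0$. Finally, $\Ent_{\mu_0}(u_s^2)\to\Ent_{\mu_0}(h^2)$ as $s\to0$, and $u_s'^2\le P_s(h'^2)$ by Cauchy--Schwarz. Hence the deficit of $h$ is at least $\delta(0^+)$.
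\end{proof}

\section{Low-temperature expansion of the Poincar\'e constant}\label{secP}

Throughout this section Assumption~\ref{ass} holds, $t$ is small, and
\[
\eps=t^{1/\alpha},\qquad w_t=e^{-V/t},\qquad \cD=\R+C_c^\infty(\R^n).
\]
Note that $w_t=1$ on $\om$.

\subsection{The boundary layer}

As $\om$ is smooth and convex, $(r,\theta)\mapsto\theta+r\nu(\theta)$ is a diffeomorphism from $M=(0,\infty)\times\po$ onto $\oc$. Its Jacobian is $J(r,\theta)=\prod_i(1+r\kappa_i(\theta))$, where the principal curvatures $\kappa_i$ lie in a fixed interval $[0,\kappa]$. We equip $M$ with the measure $\mathrm{d}s\dd\theta$. Substituting $r=\eps s$ gives
\begin{equation}\label{cov}
\frac1\eps\int_{\oc}\varphi\,w_t=\int_M\varphi(\eps s,\theta)\,W_t,
\qquad W_t(s,\theta)=e^{-V(\eps s,\theta)/t}J(\eps s,\theta).
\end{equation}
Each of the two conditions in Assumption~\ref{ass} gives one property of $W_t$.

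By (i), $a$ is continuous, being a uniform limit of continuous functions, and
\[
W_t(s,\theta)\longrightarrow W(s,\theta):=e^{-s^\alpha/a(\theta)}
\]
on $M$, with $W=0$ where $a=0$. The convergence is locally uniform on the open set $U=(0,\infty)\times\{a>0\}$. Moreover $\int_0^\infty W(s,\theta)\dd s$ is the density of $\sigma$.

By (ii), applied in steps of length at most $\eps$, we have $V(\eps(s+u),\theta)-V(\eps s,\theta)\ge ct\lfloor u\rfloor$ for all $s,u\ge0$. Also $J(\eps(s+u),\theta)\le e^{n\kappa\eps u}J(\eps s,\theta)$. So, once $\eps\le r_0$ and $n\kappa\eps\le c/2$,
\begin{equation}\label{tail}
W_t(s+u,\theta)\le e^{c-cu/2}\,W_t(s,\theta),
\qquad\text{hence}\qquad
\int_s^\infty W_t(\cdot,\theta)\le K\,W_t(s,\theta)
\end{equation}
with $K=2e^c/c$.

Since $W_t(0,\theta)=1$, this shows that $W_t\le e^{c-cs/2}$. Dominated convergence in \eqref{cov} therefore yields
\begin{equation}\label{laplace}
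\frac1\eps\int_{\oc}\varphi\,w_t\longrightarrow\int_{\po}\varphi\dd\sigma
\qquad\text{for every bounded continuous }\varphi .
\end{equation}
The following lemma is the substitute for \eqref{laplace} when the function depends on $t$. We denote by $\nabla_\theta$ the gradient along $\po$, which is zero if $n=1$.

\begin{lemma}\label{layer}
Let $t\to0$ along a sequence. Let $g_t\in\cD$ satisfy $\int_{\oc}|\nabla g_t|^2w_t\le1$ and $g_t\to f$ in $L^2(\po)$. Then
\begin{itemize}
\item[(a)] $\displaystyle\lim\frac1\eps\int_{\oc}g_t^2\,w_t=\int_{\po}f^2\dd\sigma$;
\item[(b)] $\displaystyle\liminf\frac1\eps\int_{\oc}|\nabla g_t|^2w_t\ge\int_{\po}|\nabla_\theta f|^2\dd\sigma$, provided $f\in C^1(\po)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $G_t(s,\theta)=g_t(\eps s,\theta)$, and regard $f$ as a function on $M$ that does not depend on $s$. By the chain rule,
\begin{equation}\label{chain}
|\partial_sG_t|\le\eps\,|\nabla g_t|(\eps s,\theta),
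\qquad
|\nabla_\theta G_t|\le(1+\kappa\eps s)\,|\nabla g_t|(\eps s,\theta).
\end{equation}

(a) By \eqref{tail}, Lemma~\ref{hardy} applies on each ray, with $\rho=1$. Together with \eqref{chain} and \eqref{cov}, it gives
\[
\int_M\big(G_t-G_t(0,\cdot)\big)^2W_t\le4K^2\int_M(\partial_sG_t)^2W_t\le4K^2\eps\int_{\oc}|\nabla g_t|^2w_t\le4K^2\eps .
\]
In addition, $\int_M(G_t(0,\cdot)-f)^2W_t\le K\|g_t-f\|_{L^2(\po)}^2$. Hence
\begin{equation}\label{close}
\int_M(G_t-f)^2W_t\longrightarrow0 .
\end{equation}
By dominated convergence $\int_Mf^2W_t\to\int_{\po}f^2\dd\sigma$, so (a) follows from the triangle inequality in $L^2(W_t)$.

(b) Let $U'$ be open with compact closure in $U$. On $U'$ the weight $W$ is bounded away from $0$, and $W_t/W\to1$ uniformly. Thus $G_t\to f$ in $L^2(U')$ by \eqref{close}. Consequently, along any subsequence for which $\nabla_\theta G_t$ is bounded in $L^2(U')$, it converges weakly to $\nabla_\theta f$. By \eqref{cov}, \eqref{chain} and weak lower semicontinuity of the norm,
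\[
\liminf\frac1\eps\int_{\oc}|\nabla g_t|^2w_t\ \ge\ \liminf\int_{U'}|\nabla_\theta G_t|^2W\ \ge\ \int_{U'}|\nabla_\theta f|^2W .
\]
Now let $U'$ increase to $U$, and recall that $W=0$ outside $U$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The statement about $Z_t$ is \eqref{laplace} with $\varphi=1$. We have $\sigma(\po)>0$ because $a$ is continuous, nonnegative and not identically zero.

\medskip
\noindent\textbf{Step 1.} \textit{Lower bound.}

Let $f\in\cE$ attain $\Lambda$, and extend it to a function in $C_c^\infty(\R^n)$. Since $\int_\om f=0$, \eqref{laplace} gives $\int fw_t=O(\eps)$. Applying \eqref{laplace} also to $f^2$ and $|\nabla f|^2$, we obtain
\[
\CP(\mu_t)\ge\frac{\int f^2w_t-Z_t^{-1}\big(\int fw_t\big)^2}{\int|\nabla f|^2w_t}
=\frac{C_0+\eps\int_{\po}f^2\dd\sigma+o(\eps)}{1+\eps\int_{\po}|\nabla f|^2\dd\sigma+o(\eps)}
=C_0+\Lambda\eps+o(\eps).
\]

\medskip
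\noindent\textbf{Step 2.} \textit{Upper bound.}

Let $\gamma\in\R$ be such that $\CP(\mu_t)>C_0+\gamma\eps$ along a sequence $t\to0$. We must show that $\gamma\le\Lambda$. The variance is unchanged by adding a constant and is at most the second moment. So there are $g_t\in\cD$ with
\begin{equation}\label{near}
\int_\om g_t=0,\qquad\int_{\R^n}|\nabla g_t|^2w_t=1,\qquad C_0+\gamma\eps<\int_\om g_t^2+\int_{\oc}g_t^2\,w_t .
\end{equation}
By \eqref{poincare}, the $g_t$ are bounded in $H^1(\om)$. Along a subsequence they converge to some $f$, weakly in $H^1(\om)$ and strongly in $L^2(\om)$ and $L^2(\po)$. The last integral in \eqref{near} tends to $0$ by Lemma~\ref{layer}(a), so $\int_\om f^2\ge C_0$. By Fact~\ref{eq}, $f\in\cE$. In particular $f$ is smooth on $\bar\om$, and $\nabla f=\nabla_\theta f$ on $\po$.

Inequality \eqref{poincare} also gives $\int_\om g_t^2\le C_0-C_0\int_{\oc}|\nabla g_t|^2w_t$. Inserting this in \eqref{near},
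\[
\gamma<\frac1\eps\int_{\oc}g_t^2\,w_t-\frac{C_0}\eps\int_{\oc}|\nabla g_t|^2w_t .
\]
By Lemma~\ref{layer}, it follows that $\gamma\le\int_{\po}(f^2-C_0|\nabla f|^2)\dd\sigma\le\Lambda$. \qed

\section{Low-temperature expansion of the log-Sobolev constant in dimension 1}

Let $V$ be as in Theorem~\ref{lsi}. We keep the notation of Section~\ref{secP}, with $\om=(x_-,x_+)$, $\alpha=2$ and $\eps=\sqrt t$.

On each half-line of $\oc$, \eqref{PL} prevents $\partial_rV$ from vanishing. So $\partial_rV>0$, and
\begin{equation}\label{sqrt}
\partial_r\sqrt V\ge\frac1{2\sqrt{\CPL}} .
\end{equation}
Integrating and squaring gives condition (ii) of Assumption~\ref{ass} with $c=1/(4\CPL)$, for all $u\ge0$. In particular $q_\pm>0$, and Taylor's formula gives condition (i) with $a(x_\pm)=2/q_\pm$. Hence $\sigma(\{x_\pm\})=\sqrt{\pi/(2q_\pm)}$. The set $\cE$ consists of the two functions $\pm\pi^{-1}\sqrt{2\ell}\,\cos(\pi(x-x_-)/\ell)$, so
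\begin{equation}\label{Lambda1}
\Lambda=\int_{\po}f^2\dd\sigma=\sqrt2\,\pi^{-3/2}\,\ell\,\big(q_-^{-1/2}+q_+^{-1/2}\big)\qquad\text{for }f\in\cE .
\end{equation}

To pass from the variance to the entropy, we need one more estimate on $\oc$.

\begin{lemma}\label{logterm}
Let $t\le1$, and let $g\in\cD$ satisfy $\int_{\oc}g'^2w_t\le1$ and $|g(x_\pm)|\le B$. For every $m\ge1$,
\[
\int_{\oc}g^2\log\Big(1+\frac{|g|}m\Big)w_t\le C\Big(\frac\eps m+\eps^2\Big),
\]
where $C$ depends only on $B$ and $\CPL$.
\end{lemma}

\begin{proof}
We work on one half-line, in the variable $r\ge0$. Put $v=V/t$, $\rho=1+v$ and $k=g-g|_{r=0}$. By \eqref{sqrt}, $v'\ge\sqrt v/(C\eps)$. Taking $v$ as the variable of integration,
\[
\int_r^\infty\rho w_t\le C\eps\int_{v(r)}^\infty\big(y^{-1/2}+y^{1/2}\big)e^{-y}\dd y\le C\eps\sqrt{\rho(r)}\,w_t(r).
\]
Thus $\int_0^\infty w_t\le C\eps$. Lemma~\ref{hardy}, followed by Cauchy--Schwarz, gives
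\begin{equation}\label{two}
\int_0^\infty k^2\rho w_t\le C\eps^2,\qquad\int_0^\infty|g|\,w_t\le C\eps .
\end{equation}
Since $v$ is increasing and $r\le C\sqrt{v(r)}$, Cauchy--Schwarz also gives $k(r)^2\le\int_0^re^{v}\le Ce^{2v(r)}$. Hence $\log(1+|g|)\le C\rho$. Using $g^2\le2B^2+2k^2$, we get
\[
g^2\log\Big(1+\frac{|g|}m\Big)\le\frac{2B^2|g|}m+Ck^2\rho ,
\]
and \eqref{two} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lsi}]
We have $\CLS(\mu_0)=C_0$ by Proposition~\ref{segment}, and $\CLS(\mu_t)\ge\CP(\mu_t)=C_0+\Lambda\eps+o(\eps)$ by Theorem~\ref{main}. In view of \eqref{Lambda1}, it remains to show that $\gamma\le\Lambda$ whenever $\CLS(\mu_t)>C_0+\gamma\eps$ along a sequence $t\to0$.

Choose $h_t\in C_c^\infty(\R)$ with
\begin{equation}\label{nearLS}
\int_\R h_t'^2w_t=1,\qquad C_0+\gamma\eps<\frac{Z_t}2\Ent_{\mu_t}(h_t^2),
\end{equation}
and let $m_t=\|h_t\|_{L^2(\mu_0)}$. After changing the sign of $h_t$ if necessary, $g_t=h_t-m_t$ vanishes somewhere in $\bar\om$. It is therefore bounded in $H^1(\om)$. Passing to a subsequence, we may assume that $g_t\to f$ weakly in $H^1(\om)$ and uniformly on $\bar\om$, and that $m_t\to m_*\in[0,\infty]$. Note that $\int_\om f'^2\le1$.

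\medskip
\noindent\textbf{Step 1.} \textit{The limit $m_*$ is infinite.}

Otherwise $h_t\to h=m_*+f$ uniformly on $\bar\om$. Lemma~\ref{layer}(a) gives $\int_{\oc}h_t^2w_t\to0$, and Lemma~\ref{logterm} with $m=1$ gives $\limsup\int_{\oc}h_t^2\log(h_t^2)\,w_t\le0$. Letting $t\to0$ in \eqref{nearLS}, we obtain $C_0\le\frac\ell2\Ent_{\mu_0}(h^2)$. So $h$ is not constant, and Proposition~\ref{segment} gives $\frac\ell2\Ent_{\mu_0}(h^2)<C_0\int_\om f'^2\le C_0$, a contradiction.

\medskip
\noindent\textbf{Step 2.} \textit{Linearization.}

As in the perturbation argument of Holley and Stroock \cite{HS}, we bound the entropy by a single integral. For $m>0$, let
\[
\Psi_m(y)=\frac12\Big[(m+y)^2\log\frac{(m+y)^2}{m^2}-(m+y)^2+m^2\Big].
\]
The inequality $x\log x\ge x-1$ shows that $\frac12\Ent_\mu(h^2)\le\int\Psi_m(h-m)\dd\mu$ for every probability measure $\mu$, with equality if $m=\|h\|_{L^2(\mu)}$. We have $\Psi_m(0)=\Psi_m'(0)=0$ and $\Psi_m''(y)=2+2\log|1+y/m|$ for $y\ne-m$. Therefore
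\[
\Psi_m(y)\le y^2+y^2\log(1+|y|/m),
\]
and $\Psi_m(y)\to y^2$ locally uniformly as $m\to\infty$.

Take $m=m_t$, and apply Lemmas~\ref{layer}(a) and~\ref{logterm} to $g_t$. Since $m_t\to\infty$, \eqref{nearLS} becomes
\begin{equation}\label{final}
C_0+\gamma\eps<\int_\R\Psi_{m_t}(g_t)\,w_t\le\int_\om\Psi_{m_t}(g_t)+\eps\int_{\po}f^2\dd\sigma+o(\eps).
\end{equation}
Letting $t\to0$ gives $\int_\om f^2\ge C_0$. The definition of $m_t$ reads $2m_t\int_\om g_t+\int_\om g_t^2=0$, whence $\int_\om f=0$. So $f\in\cE$ by Fact~\ref{eq}, and $\int_{\po}f^2\dd\sigma=\Lambda$ by \eqref{Lambda1}. Finally, Proposition~\ref{segment} gives
\[
\int_\om\Psi_{m_t}(g_t)=\frac\ell2\Ent_{\mu_0}(h_t^2)\le C_0\int_\om h_t'^2\le C_0 .
\]
With \eqref{final}, this proves $\gamma\le\Lambda$.
\end{proof}

\begin{thebibliography}{BGL14}

\bibitem[AB86]{AB}
E.~Acerbi and G.~Buttazzo.
Reinforcement problems in the calculus of variations.
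\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 3(4):273--284, 1986.

\bibitem[AB93]{AnB}
G.~Anzellotti and S.~Baldo.
Asymptotic development by $\Gamma$-convergence.
\emph{Appl. Math. Optim.}, 27:105--123, 1993.

\bibitem[AC24]{AC}
P.~Acampora and E.~Cristoforoni.
On the asymptotic behavior of a diffraction problem with a thin layer.
arXiv:2404.12054, 2024.

\bibitem[BGL14]{BGL}
D.~Bakry, I.~Gentil, and M.~Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}.
Springer, 2014.

\bibitem[BN26]{BN}
A.~Ben Nejma.
Low-temperature asymptotics of the Poincar\'e and the log-Sobolev constants for \L{}ojasiewicz potentials.
arXiv preprint, April 2026.

\bibitem[CS24]{CS}
S.~Chewi and A.~J. Stromme.
The ballistic limit of the log-Sobolev constant equals the Polyak--\L{}ojasiewicz constant.
arXiv:2411.11415, 2024.

\bibitem[EY87]{EY}
M.~\'Emery and J.~E. Yukich.
A simple proof of the logarithmic Sobolev inequality on the circle.
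\emph{S\'eminaire de Probabilit\'es}, 21:173--175, 1987.

\bibitem[HR92]{HR}
J.~K. Hale and G.~Raugel.
Reaction-diffusion equation on thin domains.
\emph{J. Math. Pures Appl.}, 71:33--95, 1992.

\bibitem[HS87]{HS}
R.~Holley and D.~Stroock.
Logarithmic Sobolev inequalities and stochastic Ising models.
\emph{J. Stat. Phys.}, 46:1159--1194, 1987.

\bibitem[KT16]{KT}
V.~Kozlov and J.~Thim.
Hadamard type asymptotics for eigenvalues of the Neumann problem for elliptic operators.
\emph{J. Spectr. Theory}, 6:99--135, 2016.

\bibitem[MS14]{MS}
G.~Menz and A.~Schlichting.
Poincar\'e and logarithmic Sobolev inequalities by decomposition of the energy landscape.
\emph{Ann. Probab.}, 42:1809--1884, 2014.

\bibitem[Muc72]{Muck}
B.~Muckenhoupt.
Hardy's inequality with weights.
\emph{Studia Math.}, 44:31--38, 1972.

\bibitem[Ne\v{c}12]{Necas}
J.~Ne\v{c}as.
\emph{Direct Methods in the Theory of Elliptic Equations}.
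Springer, 2012.

\bibitem[Rot81]{Rot}
O.~S. Rothaus.
Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities.
\emph{J. Funct. Anal.}, 42:102--109, 1981.

\bibitem[Thi15]{Thim}
J.~Thim.
Asymptotics of Hadamard type for eigenvalues of the Neumann problem on $C^1$-domains for elliptic operators.
\emph{Anal. PDE}, 8(7), 2015. doi:10.2140/apde.2015.8.1695.

\bibitem[Wei80]{Wei}
F.~B. Weissler.
Logarithmic Sobolev inequalities and hypercontractive estimates on the circle.
\emph{J. Funct. Anal.}, 37:218--234, 1980.

\end{thebibliography}

\end{document}
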